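\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\U}{\mathfrak U}
\newcommand{\V}{\mathfrak V}
\newcommand{\meet}{\sqcap}
\newcommand{\DMT}{\mathsf{DMT}}
\newcommand{\Inv}{\operatorname{\widetilde{Inv}}}
\newcommand{\pfin}{\mathscr P_{\mathrm{fin}}}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{ass}[defin]{Assumption}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Domination in dense meet-trees, three points at a time}
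\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Mennuni's theorems that binary cone-expansions of
dense meet-trees are weakly binary, and that in the purely binary case their
domination monoid is the direct sum of a free semilattice and of the
domination monoids of the sets of open cones. The proofs rest on a
substitution rule for formulas with at most three arguments, and treat the
pure tree and its expansions simultaneously.
\end{abstract}

Three points of a tree can be arranged in very few ways: among their three
pairwise meets, the lowest two coincide. Anyone who has met an ultrametric
knows this as the fact that all triangles are isosceles. In this paper we
show that little else is needed to understand domination of invariant types
in trees.

We work in the theory $\DMT$ of dense meet-trees and in its \emph{binary
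cone-expansions}, in which the open cones above each point carry binary
relations. An example is the theory $\mathsf{DTR}$ of Estevan and
Kaplan~\cite{EK}, where these cones form a random graph. The object to be
computed is the \emph{domination monoid} $\Inv(\U)$, which originates
in~\cite{HHM} and was studied in general in~\cite{Prod}. Its elements are
invariant types up to mutual domination. Its product is not well-defined in
every theory, but it is in the \emph{weakly binary} ones.

The three theorems below are due to Mennuni~\cite{Men}. His proof of the
first closes the monster model and a finite tuple under meets, and then
follows the new points and the new relations through two case analyses. The
second uses a classification of invariant $1$-types into six kinds and a
theorem on orthogonality in $\mathsf{NIP}$ theories. The third is lifted from
the second, after an analysis of definable sets showing that invariance passes
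to the underlying tree. Our proofs need none of these steps. Beyond basic
model theory, they use only quantifier elimination and the general
Fact~\ref{fact:wd}.

In Section~\ref{sec:prelim} we show that types are determined by a few
\emph{basic} formulas, and prove the substitution rule. The only basic formula
with three arguments is $x\meet y\le z$. Thus the added relations disappear
from the question of weak binarity, which is settled in Section~\ref{sec:wb}
by looking at two formulas.

\begin{alphthm}[Theorem~\ref{thm:wb}]
All binary cone-expansions of $\DMT$, including $\DMT$ itself, are weakly
binary.
\end{alphthm}

In Section~\ref{sec:sites} we assign to each point with invariant type a
\emph{site}, the place where it is attached to the monster model $\U$, and
prove that domination can be checked one site at a time. A site is either a
point of $\U$ or a \emph{gap}, and the set $X$ of gaps depends only on the
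underlying tree. Section~\ref{sec:comp} finds the contribution of each site.
Write $O_g$ for the structure formed by the open cones above $g$, and
$\pfin(X)$ for the finite subsets of $X$ under union and inclusion.

\begin{alphthm}[Theorem~\ref{thm:main}]
In every purely binary cone-expansion of $\DMT$ there is an isomorphism of
ordered monoids
\[ \Inv(\U)\cong\pfin(X)\oplus\bigoplus_{g\in\U}\Inv(O_g). \]
\end{alphthm}

\noindent The pure tree is now a special case.

\begin{alphthm}[Corollary~\ref{co:dmt}]
In $\DMT$ we have $\Inv(\U)\cong\pfin(X)\oplus\bigoplus_{g\in\U}\mathbb N$.
\end{alphthm}

\paragraph{Acknowledgements}
Several ideas are borrowed. Our two sorts of site correspond to the grafts and
sprouts of~\cite{Men}. From the same paper come the plan of splitting a type
into orthogonal pieces, the squeezing argument in Proposition~\ref{pr:gap},
and the projection to $O_g$. That types in trees are determined by triples is
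due to Simon~\cite[Corollary~4.6]{Sim}, and is also used in~\cite{CM};
Lemma~\ref{lem:basic} is an explicit version for cone-expansions. Describing a
point by its highest meet with a finite subtree is folklore,
see~\cite[Fact~2.25]{KRS}; Corollary~\ref{co:cut} and
Definition~\ref{def:site} adapt this description.

\section{Preliminaries}\label{sec:prelim}

Tuples are finite unless otherwise stated, and may be empty. An inequality
involving a set is meant to hold for all its elements.

\subsection{Invariant types}

Let $T$ be complete, let $\kappa>|T|$, and let $\U\models T$ be
$\kappa$-saturated and strongly $\kappa$-homogeneous. A \emph{small} set is a
subset of $\U$ of size less than $\kappa$. Types over $\U$ are called
\emph{global}, and \emph{realised} if they have a realisation in $\U$. All
points are taken in a fixed $|\U|^+$-saturated, strongly
$|\U|^+$-homogeneous $\V\succ\U$.

A global type $p(x)$ is \emph{invariant} if it is fixed by $\Aut(\U/A)$ for
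some small $A$, called a \emph{base}. Equivalently, whether
$\varphi(x,b)\in p$ depends only on $\varphi\in L(A)$ and $\tp(b/A)$. Then $p$
has a unique extension $p\mid\V$ to $\V$ with the latter property. The product
of invariant types $p(x)$ and $q(y)$ is the invariant type
\[ p\otimes q=\{\varphi(x,y)\in L(\U) : \varphi(x,b)\in p\mid\V\},
   \qquad\text{where } b\models q. \]

We say that $p$ \emph{dominates} $q$, written $p\doms q$, if $p\cup r\vdash q$
for some complete type $r(x,y)$ over a small set $A$ which contains the
restrictions of $p$ and $q$ to $A$. We always use this in the following form.
For any fixed $a\models p$,
\begin{equation}\tag{D}\label{eq:D}
 p\doms q\iff \tp(b/Aa)\vdash q
 \text{ for some $b\models q$ and some small $A$.}
\end{equation}
To go from left to right take $b\models r(a,y)$; to go back take
$r=\tp(ab/A)$. In~\eqref{eq:D} we are free to enlarge $A$. Domination is a
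preorder, and $\Inv(\U)$ is the associated poset of classes $[p]$ of invariant
types. Deleting realised or repeated coordinates does not change the class of
a type. By saturation, the type of the empty tuple dominates only realised
types.

The theory $T$ is \emph{weakly binary} if for all tuples $a,b$ with invariant
global types there is a small $A$ such that
$\tp(a/\U)\cup\tp(b/\U)\cup\tp(ab/A)\vdash\tp(ab/\U)$. This holds, with
$A=\emptyset$, if $T$ eliminates quantifiers in a binary relational language.

\begin{fact}[{\cite[Corollary~1.30]{Prod}}]\label{fact:wd}
If $T$ is weakly binary, then $[p]\otimes[q]:=[p\otimes q]$ is well-defined
and makes $\Inv(\U)$ a partially ordered monoid.
\end{fact}

\subsection{Dense meet-trees}

A \emph{meet-tree} is a poset in which the predecessors of each point form a
chain and any two points $a,b$ have an infimum $a\meet b$. We write
$a\parallel b$ if $a,b$ are incomparable. Two points $a,b>g$ are in the same
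\emph{open cone above $g$} if $a\meet b>g$. The theory $\DMT$, in the language
$\{<,\meet\}$, describes the meet-trees in which the strict predecessors of
each point are densely ordered without endpoints, and each point has
infinitely many open cones above it. It is complete and eliminates
quantifiers; see~\cite[Subsection~2.3.1]{Guide}.

\begin{defin}[\cite{Men}]\label{def:exp}
A \emph{binary cone-expansion} of $\DMT$ is a complete theory
$T\supseteq\DMT$ with quantifier elimination, whose additional symbols are
unary predicates $P$ and binary predicates $R$, each of the latter satisfying:
\begin{enumerate}
\item $R(x,y)$ implies $x\parallel y$;
\item if $x\parallel y$, $x\meet x'>x\meet y$ and $y\meet y'>x\meet y$, then
  $R(x,y)\leftrightarrow R(x',y')$.
\end{enumerate}
It is \emph{purely binary} if there are no unary predicates.
\end{defin}

From now on $T$ is a binary cone-expansion of $\DMT$. The letter $R$ ranges
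over the added binary predicates and their converses, which satisfy the same
two conditions. The \emph{basic formulas} are
\[ x\meet y\le z,\qquad R(x,y),\qquad P(x\meet y), \]
where the arguments are variables or parameters, not necessarily distinct.

\begin{lemma}\label{lem:basic}
Tuples satisfying the same basic formulas over a set $B$ have the same type
over $B$.
\end{lemma}
\begin{proof}
Absorbing parameters into the tuples, we may assume $B=\emptyset$. Basic
formulas decide all comparisons between meets of two variables, since
$x\meet y\le z\meet w$ is the conjunction of $x\meet y\le z$ and
$x\meet y\le w$. A term $x_0\meet\dots\meet x_n$ equals the least of the
$x_0\meet x_i$, so it can be replaced by a meet of two variables, the same for
both tuples. This deals with all atomic formulas except
$R(x\meet y,z\meet w)$. By Definition~\ref{def:exp}, that formula holds if and
only if $x\meet y\parallel z\meet w$ and $R(x,z)$. Conclude by quantifier
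elimination.
\end{proof}

\begin{lemma}[Substitution]\label{lem:sub}
Suppose that $a\meet b<a\meet a'$.
\begin{enumerate}
\item We have $a'\meet b=a\meet b$.
\item In a basic formula having $b$ as one argument, changing another argument
  from $a$ to $a'$, or back, preserves the truth value.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $a\meet b\le a'$, we have $a\meet b=(a\meet a')\meet(a'\meet b)$.
The two brackets are comparable, being below $a'$, so $a\meet b$ is one of
them. It is not the first.

(2) Part (1) settles $P(a\meet b)$ and $a\meet b\le z$, and also
$b\meet z\le a$, which is equivalent to $b\meet z\le a\meet b$. It also shows
that the hypothesis is symmetric in $a,a'$, so for the remaining formulas one
implication is enough. If $a\meet z\le b$, then
$a\meet z\le a\meet b<a\meet a'$, so $a'\meet z=a\meet z\le b$ by (1). If
$R(a,b)$, then $a\parallel b$, and Definition~\ref{def:exp} with $x'=a'$ and
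$y'=b$ gives $R(a',b)$.
\end{proof}

\begin{rem}\label{rem:top}
For any point $a$, every nonmaximal element of the chain
$a\meet\U=\{a\meet u:u\in\U\}$ lies in $\U$. Indeed, $a\meet u<a\meet v$
implies $a\meet u=v\meet u$.
\end{rem}

\section{Weak binarity}\label{sec:wb}

\begin{thm}\label{thm:wb}
For every tuple $d$ there is a finite $F\subseteq\U$ such that
\[ \tp(d/F)\cup\bigcup_i\tp(d_i/\U)\vdash\tp(d/\U). \]
In particular, $T$ is weakly binary.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basic}, we need only decide the basic formulas involving two
distinct variables and a parameter $u\in\U$. These are
\[ x\meet u\le y\qquad\text{and}\qquad x\meet y\le u, \]
and we rewrite the second as $x\meet y\le x\meet u$. Let $a,b$ be the
coordinates of $d$ corresponding to $x,y$. For each such pair, put in $F$
whichever of the following exist: a point $c\in\U$ with
$a\meet c=\max(a\meet\U)$, and the greatest $m\in\U$ with $m\le a$ and
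$m\le b$.

By Remark~\ref{rem:top}, $\tp(a/\U)$ contains either $x\meet u=x\meet c$, or
$x\meet u=v$ for some $v\in\U$. In the first case both formulas become
formulas over $F$. In the second they become $v\le y$, which is decided by
$\tp(b/\U)$, and $x\meet y\le v$. Now $\tp(a/\U)\cup\tp(b/\U)$ proves
$x\meet y\le v$ if $v\not\le b$, because $v$ and $x\meet y$ are comparable,
being below $x$. It refutes this formula if some $w\in\U$ satisfies
$v<w\le a\meet b$. If neither applies, then $v=m\in F$.

For weak binarity, let $d$ be the concatenation of the two given tuples.
\end{proof}

\section{The domination monoid: sites}\label{sec:sites}

\begin{ass}
For the rest of the paper, $T$ is purely binary.
\end{ass}

We use substitution mainly through the following consequence.

\begin{lemma}\label{lem:sep}
Let $a,b$ be possibly infinite tuples and $A\subseteq\U$. Let $\Sigma(x,y)$ be
a set of formulas true of $ab$ which contains, for each pair $i,k$, one of
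\[ x_i\meet c<y_k\meet c,\qquad y_k\meet c<x_i\meet c, \]
where $c\in A$ may depend on $i,k$. Then
$\tp(a/A)\cup\tp(b/A)\cup\Sigma\vdash\tp(ab/A)$.
\end{lemma}
\begin{proof}
Take a basic formula over $A$ involving both $x_i$ and $y_k$. By
Lemma~\ref{lem:sub}, the first inequality lets us replace an occurrence of
$y_k$ by $c$, and the second an occurrence of $x_i$ by $c$. Repeating if
necessary, we reach a formula over $A$ in $x$ alone or in $y$ alone. Apply
Lemma~\ref{lem:basic}.
\end{proof}

\begin{co}\label{co:cut}
Let $B\subseteq\U$ be closed under meets, let $c\in B$, and let $a$ be a tuple
with $a_i\meet c\notin B$ for all $i$. Then $\tp(a/B)$ is implied by
$\tp(a/c)$ and the inequalities between the $a_i\meet c$ and the points of
$B_{\le c}=\{u\in B:u\le c\}$.
\end{co}
\begin{proof}
Apply Lemma~\ref{lem:sep} with $A=\{c\}$ and $b$ an enumeration of $B$.
\end{proof}

\begin{defin}
A \emph{gap} is a nonrealised invariant global $1$-type containing $x<c$ for
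some $c\in\U$. The set of gaps is denoted by $X$.
\end{defin}

\begin{lemma}\label{lem:gap}
Let $c\in\U$. The nonrealised global $1$-types containing $x<c$ are precisely
those axiomatised by $C<x<D$, where $\U_{\le c}=C\cup D$, $C<D$ and $c\in D$.
Such a type is invariant if and only if $C$ has a small cofinal subset or $D$
has a small coinitial subset.
\end{lemma}
\begin{proof}
Each condition $C<x<D$ is consistent by the axioms of $\DMT$, and each
nonrealised type containing $x<c$ includes one. By quantifier elimination,
$x<c$ is complete over $c$. Hence, by Corollary~\ref{co:cut}, the condition
$C\cap B<x<D\cap B$ is complete over $B$ whenever $B\subseteq\U$ is closed
under meets and contains $c$. Taking $B=\U$ gives the first assertion.

An automorphism fixing $c$ and a cofinal subset of $C$, or $c$ and a coinitial
subset of $D$, preserves $(C,D)$, hence the type. Conversely, suppose that no
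such subset is small, and let $B\ni c$ be small and closed under meets. There
are $u\in C$ and $v\in D$ with $C\cap B<u<v<D\cap B$. Then $u\equiv_Bv$,
whereas the type says $u<x<v$, so $B$ is not a base.
\end{proof}

\begin{rem}\label{rem:X}
Two pairs $(C,D)$ and $(C',D')$ as above, possibly for different points $c$,
give the same type exactly when $D$ and $D'$ are mutually coinitial. So $X$
depends only on the underlying tree. By saturation the two alternatives in
Lemma~\ref{lem:gap} exclude each other, and we recover the list
in~\cite{Men}: a gap is given by exactly one of
\begin{enumerate}
\item a nonempty chain $D$ of small coinitiality, up to mutual coinitiality;
\item a downward closed chain $C$, possibly empty, of small cofinality and
  with no maximum (an upper bound $c$ exists by saturation, and its choice is
  immaterial because the meet of two upper bounds is another);
\item a point $g=\max C$ together with an open cone above $g$, that of $c$.
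\end{enumerate}
\end{rem}

\begin{lemma}\label{lem:foot}
If a point $a$ has invariant global type, then $a\meet\U$ has a maximum.
\end{lemma}
\begin{proof}
Suppose not, so that $a\meet\U\subseteq\U$ by Remark~\ref{rem:top}. Let $A$ be
a base. By saturation the small chain $a\meet A$ has an upper bound $w\in\U$.
Choose $v\in a\meet\U$ with $v>a\meet w$, and let $c\ge v$ be any point of
$\U$. For all $u\in A$ we have $a\meet u<v\le a\meet c$. By
Lemma~\ref{lem:sub} and the absence of unary predicates, $a$ and $c$ satisfy
the same basic formulas over $A$. Thus $c\equiv_Aa$, and likewise
$v\equiv_Aa$. Since $v\le a$, invariance gives $c\le a$. So the points of $\U$
above $v$ form a chain, contrary to the axioms of $\DMT$.
\end{proof}

\begin{defin}\label{def:site}
For a point $a$ with invariant global type, let $\hat a=\max(a\meet\U)$. The
\emph{site} of $a$ is $\tp(\hat a/\U)$.
\end{defin}

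Note that $\hat a=a\meet c$ for every $c\in\U$ with $c\ge\hat a$. In
particular sites are invariant. So a site is either a gap or the type of a
point $g\in\U$, which we identify with $g$. A point outside $\U$ with
invariant type has site $g$ exactly when it lies in an open cone above $g$
which does not meet $\U$.

\begin{lemma}\label{lem:orth}
Let $a,b$ be tuples of points with invariant global types, such that no $a_i$
has the same site as any $b_k$. There is a finite $F\subseteq\U$ such that
$\tp(a/A)\cup\tp(b/A)\vdash\tp(ab/A)$ whenever $F\subseteq A\subseteq\U$.
\end{lemma}
\begin{proof}
Fix $i,k$. We first find $c\in\U$ such that $a_i\meet c$ and $b_k\meet c$ have
different global types. Choose $v,w\in\U$ with $\hat a_i\le v$ and
$\hat b_k\le w$. If $\hat a_i\le w$, take $c=w$: the two meets are $\hat a_i$
and $\hat b_k$. Otherwise take $c=v$: then $a_i\meet c=\hat a_i\not\le w$,
whereas $b_k\meet c\le\hat b_k\le w$.

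By Lemma~\ref{lem:gap}, some $u\in\U$ lies in the closed interval between
these two meets. Hence the strict inequality between them follows from
$\tp(a_i/cu)\cup\tp(b_k/cu)$. Put $c,u$ in $F$ for each pair $i,k$, and apply
Lemma~\ref{lem:sep}.
\end{proof}

For an invariant type $p=\tp(a/\U)$ and a site $s$, let $a^s$ be the subtuple
of coordinates which lie outside $\U$ and have site $s$, and let
$p^s=\tp(a^s/\U)$. This is again an invariant type.

\begin{pr}\label{pr:local}
For invariant $p,q$, we have $p\doms q$ if and only if $p^s\doms q^s$ for all
sites $s$.
\end{pr}
\begin{proof}
We may assume that $p,q$ have no realised coordinates. Fix $a\models p$.

Suppose that $p^s\doms q^s$ for all $s$. For each of the finitely many sites
occurring in $q$, choose $b^s$ with $\tp(b^s/Aa^s)\vdash q^s$, using a common
small $A$. By Lemma~\ref{lem:orth} and induction, $\bigcup_sq^s\vdash q$. So
the tuple $b$ assembled from the $b^s$ satisfies $\tp(b/Aa)\vdash q$.

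Conversely, suppose that $\tp(b/Aa)\vdash q$. Fix $s$ and, reordering
coordinates, write $a=a^sa^*$ and $b=b^sb^*$. By Lemma~\ref{lem:orth} we may
enlarge $A$ so that $\tp(a^sb^s/A)\cup\tp(a^*b^*/A)$ is complete over $A$. If
$b'\equiv_{Aa^s}b^s$, it follows that $b'b^*\equiv_{Aa}b^sb^*$, so
$b'b^*\models q$ and $b'\models q^s$. Thus $\tp(b^s/Aa^s)\vdash q^s$.
\end{proof}

\section{The domination monoid: computation}\label{sec:comp}

At a gap, all that matters is whether it is occupied.

\begin{pr}\label{pr:gap}
Let $p,q$ be invariant types all of whose coordinates have the same site
$s\in X$. If $p$ has at least one coordinate, then $p\doms q$.
\end{pr}
\begin{proof}
Let $c,C,D$ describe $s$ as in Lemma~\ref{lem:gap}, and let $a\models p$ and
$b\models q$. The points $e=a_0\meet c$ and $b_i\meet c$ all realise $s$. By
Corollary~\ref{co:cut}, $q(y)$ is implied by $\tp(b/c)$ and the conditions
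$C<y_i\meet c<D$.

Let $Z$ be a small set which is cofinal in $C$ or coinitial in $D$, and let
$A=Zc$. Choose $d\in\U$ with $d\equiv_Ae$, and then $b'$ with
$b'e\equiv_Abd$. If $Z$ is cofinal in $C$, then $d\in D$, so
$Z<b_i\meet c<d$, and therefore $Z<b'_i\meet c<e$. If $Z$ is coinitial in $D$,
then $d\in C$, and in the same way $e<b'_i\meet c<Z$. Either way,
$\tp(b'/Aa)$ implies $C<y_i\meet c<D$ for all $i$. As it contains $\tp(b/c)$,
it implies $q$.
\end{proof}

Now fix $g\in\U$. Let $O_g$ and $O'_g$ be the sets of open cones above $g$ in
$\U$ and in $\V$, where $R$ holds of two cones if they are distinct and it
holds of their representatives. These structures are interpreted over $g$, so
$O_g\prec O'_g$ and they inherit the saturation of $\U$ and $\V$. Write
$\pi z$ for the cone of a point $z>g$, extend $\pi$ to tuples coordinatewise,
and for a set $B$ let $\pi B=\{\pi z:z\in B,\ z>g\}$.

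\begin{lemma}\label{lem:lift}
Let $g\in B\subseteq\V$ with $|B|\le|\U|$. Let $b$ be a tuple of points
strictly above $g$, and let $\beta$ be a tuple in $O'_g$ with the same
quantifier-free type over $\pi B$ as $\pi b$.
\begin{enumerate}
\item If the $\pi b_i$ are distinct and not in $\pi B$, then $b'\equiv_Bb$ for
  every $b'$ with $\pi b'=\beta$.
\item In any case, $b'\equiv_Bb$ for some $b'$ with $\pi b'=\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Close $B$ under meets; this does not change $\pi B$. If $u$ is a point of
$B$ strictly above $g$, or is some $b_k$ with $k\ne i$, then $b_i\meet u=g$
and $R(b_i,u)\leftrightarrow R(\pi b_i,\pi u)$. For all other $u\in B$ we have
$b_i\meet u=g\meet u$ and $R(b_i,u)\leftrightarrow R(g,u)$: this is clear if
$u=g$, and otherwise follows from Lemma~\ref{lem:sub}, as
$g\meet u<g\meet b_i$. The same holds for $b'$. So $b\mapsto b'$ gives an
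isomorphism of substructures $Bb\to Bb'$ over $B$, and quantifier elimination
applies.

(2) Apply (1) to a subtuple of $b$ with one point in each cone of $\pi b$
outside $\pi B$. We obtain $\sigma\in\Aut(\V/B)$ sending these cones to the
corresponding coordinates of $\beta$. As $\sigma$ fixes the cones in $\pi B$,
we may take $b'=\sigma b$.
\end{proof}

Taking $B=\{g\}$, we see that quantifier-free types determine types in $O'_g$.
Thus $\Th(O_g)$ eliminates quantifiers, and is weakly binary. The proof of the
lemma works equally for tuples of length less than $\kappa$ in $\U$, or at
most $|\U|$ in $\V$, so $O_g$ and $O'_g$ also inherit strong homogeneity. They
can therefore play the roles of $\U$ and $\V$ for $\Th(O_g)$, and $\Inv(O_g)$
is an ordered monoid by Fact~\ref{fact:wd}.

Let $S_g$ be the set of invariant global types whose coordinates are all
nonrealised and have site $g$. For $p=\tp(a/\U)$ with all $a_i>g$, let
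$\pi p=\tp(\pi a/O_g)$, and similarly for types over $\V$.

\begin{pr}\label{pr:point}
Let $p,q\in S_g$.
\begin{enumerate}
\item The type $\pi p$ is invariant, and
  $\pi(p\otimes q)=\pi p\otimes\pi q$.
\item We have $p\doms q$ if and only if $\pi p\doms\pi q$.
\item Every class in $\Inv(O_g)$ contains the projection of a type in $S_g$.
\end{enumerate}
\end{pr}
\begin{proof}
Below, $A$ is always a small set containing $g$. Note that every small subset
of $O_g$ has the form $\pi A$.

(1) Let $A$ be a base for $p$. By Lemma~\ref{lem:lift}(2), tuples
$\gamma\equiv_{\pi A}\gamma'$ in $O'_g$ have representatives with the same
type over $A$. So $p\mid\V$ proves
$\varphi(\pi x,\gamma)\leftrightarrow\varphi(\pi x,\gamma')$ for every formula
$\varphi$ over $\pi A$. Hence $\pi p$ is invariant and
$\pi(p\mid\V)=(\pi p)\mid O'_g$. Evaluating at $\pi b$, for $b\models q$,
gives the formula for the product.

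(2) Fix $a\models p$, and suppose that $\tp(b/Aa)\vdash q$. By
Lemma~\ref{lem:lift}(2), every $\beta\equiv_{\pi(Aa)}\pi b$ equals $\pi b'$
for some $b'\equiv_{Aa}b$. Then $b'\models q$, so $\beta\models\pi q$. Hence
$\pi p\doms\pi q$.

Conversely, suppose that $\tp(\beta/\pi(Aa))\vdash\pi q$. By
Lemma~\ref{lem:lift}(2) with $B=\U$, we have $\beta=\pi b$ for some
$b\models q$. Add to $A$ the finite set given by Theorem~\ref{thm:wb} for $b$.
If $b'\equiv_{Aa}b$, then $\pi b'\models\pi q$. So $b'_i\equiv_\U b_i$ for
each $i$ by Lemma~\ref{lem:lift}(1), and $b'\models q$ by
Theorem~\ref{thm:wb}. Hence $p\doms q$.

(3) Represent the class by a type $t$ with no realised or repeated
coordinates, with base $\pi A$. By Lemma~\ref{lem:lift}(1) with $B=\U$,
exactly one global type projects to $t$. As $\Aut(\U/A)$ fixes $t$, it fixes
this type, which therefore belongs to $S_g$.
\end{proof}

\begin{thm}\label{thm:main}
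In every purely binary cone-expansion of $\DMT$, the map
\[ \Phi(p)=\Bigl(\{s\in X:\text{some coordinate of $p$ has site $s$}\},\
   \bigl([\pi p^g]\bigr)_{g\in\U}\Bigr), \]
where in the component $g$ we project to $O_g$, induces an isomorphism of
ordered monoids
\[ \Inv(\U)\cong\pfin(X)\oplus\bigoplus_{g\in\U}\Inv(O_g), \]
the right-hand side being ordered componentwise.
\end{thm}
\begin{proof}
The product commutes with restriction to subtuples of variables, so
$(p\otimes q)^s=p^s\otimes q^s$ for all $s$. By
Proposition~\ref{pr:point}(1), $\Phi$ is well-defined and preserves products.

For $s\in X$, Proposition~\ref{pr:gap} shows that $p^s\doms q^s$ unless $q^s$
has a coordinate and $p^s$ has none; in that case domination fails, as $q^s$
is not realised. Together with Propositions~\ref{pr:local}
and~\ref{pr:point}(2), this shows that $p\doms q$ if and only if
$\Phi(p)\ge\Phi(q)$. So $\Phi$ induces an embedding of ordered monoids. Its
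image contains $\Phi(s)=(\{s\},0)$ for each $s\in X$, and contains each
summand $\Inv(O_g)$ by Proposition~\ref{pr:point}(3). These generate the
direct sum.
\end{proof}

\begin{co}\label{co:dmt}
In $\DMT$ we have $\Inv(\U)\cong\pfin(X)\oplus\bigoplus_{g\in\U}\mathbb N$,
with $X$ as in Remark~\ref{rem:X}. The component at $g$ counts the new open
cones above $g$ occupied by a realisation.
\end{co}
\begin{proof}
Here $O_g$ is an infinite set with no structure. For a type $t$ over $O_g$,
let $n(t)$ be the number of distinct elements outside $O_g$ in a realisation.
Every such $t$ is invariant, and $n$ is onto $\mathbb N$ and additive on
products. Fix $\alpha\models t$. If $n(t')\le n(t)$, then $t'$ has a
realisation inside $O_g\cup\alpha$, so $t\doms t'$. Otherwise, every
$\beta\models t'$ has a coordinate outside $O_g\cup\alpha$. For any small
$A\subseteq O_g$, swapping this coordinate with an element of
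$O_g\setminus A\alpha$ shows that $\tp(\beta/A\alpha)\nvdash t'$. Thus $n$
induces an isomorphism $\Inv(O_g)\cong\mathbb N$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CM}
A.~Chernikov and A.~Mennen.
\newblock Semi-equational theories.
\newblock arXiv:2204.13790.

\bibitem{EK}
P.~A. Estevan and I.~Kaplan.
\newblock Non-forking and preservation of NIP and dp-rank.
\newblock arXiv:1909.04626.

\bibitem{HHM}
D.~Haskell, E.~Hrushovski and D.~Macpherson.
\newblock \emph{Stable Domination and Independence in Algebraically Closed
Valued Fields}.
\newblock Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem{KRS}
I.~Kaplan, T.~Rzepecki and D.~Siniora.
\newblock On the automorphism group of the universal homogeneous meet-tree.
\newblock arXiv:1904.05144.

\bibitem{Prod}
R.~Mennuni.
\newblock Product of invariant types modulo domination-equivalence.
\newblock \emph{Archive for Mathematical Logic} 59 (2020), 1--29.

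\bibitem{Men}
R.~Mennuni.
\newblock Weakly binary expansions of dense meet-trees.
\newblock arXiv:2006.13004.

\bibitem{Sim}
P.~Simon.
\newblock On dp-minimal ordered structures.
\newblock \emph{Journal of Symbolic Logic} 76 (2011), 448--460.

\bibitem{Guide}
P.~Simon.
\newblock \emph{A Guide to NIP Theories}.
\newblock Lecture Notes in Logic 44, Cambridge University Press, 2015.

\end{thebibliography}
\end{document}
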